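\documentclass[12pt,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\Rset{\mathbb{R}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\bth{\boldsymbol{\theta}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

\title{{\bf A characterization of the kernel machines that are invariant to independent variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent {\normalsize We study learning machines whose optimal predictor is unaffected when the input is enlarged with variables independent of both input and target, as is required in measuring Granger causality. Ancona and Stramaglia gave sufficient conditions for this invariance, with quadratic loss and no regularization. We give a necessary and sufficient condition, valid for any penalty and a wide class of losses. We deduce a converse to their result: a rotation invariant hypothesis space has the property if and only if it is dense or consists of all polynomials up to some degree. We then show that regularization changes the answer. The only nontrivial rotation invariant quadratic penalty with the property is that of the homogeneous polynomial kernel, with lower degrees left unpenalized, and no nonpolynomial kernel has it even if the regularization parameter is retuned by a bounded factor. Finally we show that a sum of Gaussian kernel norms is invariant, and remains exactly so on a finite sample with high probability.}
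\end{abstract}

\section{Introduction}

Kernel methods are a standard way of turning a linear statistical procedure into a nonlinear one (Vapnik, 1998; Shawe-Taylor and Cristianini, 2004). Once a kernel and a penalty have been chosen, what remains is convex optimization, so principles that narrow this choice are valuable. One was proposed by Ancona and Stramaglia (2006), who asked that a machine be invariant with respect to independent variables (IIV): its best predictor should stay the same when such variables are appended to the input. For the unregularized quadratic risk they found a sufficient condition, and verified the property for inhomogeneous polynomial and Gaussian kernels. They left open the effects of regularization, of other losses and of finite samples. Their result underlies kernel Granger causality (Marinazzo et al., 2008), and is still the one quoted to justify the choice of kernel there (Murphy and Benavoli, 2026). Later work has dealt with irrelevant variables through particular constructions: sparse combinations of kernels (Bach, 2009), nonconvex optimization of coordinate weights (Jordan et al., 2021; Ruan et al., 2025), and kernels centered with respect to the data distribution (Tian et al., 2026). We know of no earlier converse to the result of 2006.

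The aim of this paper is to determine which machines are IIV. We first obtain a necessary and sufficient condition, for any penalty (Theorem~\ref{criterion}). It leads to a complete list of the rotation invariant IIV machines, both without regularization (Theorem~\ref{spaces}) and with a quadratic penalty (Theorem~\ref{quadratic}). Even without rotation invariance, smooth penalties are IIV only if they essentially exclude interactions between old and new variables (Theorem~\ref{smooth}). A nonsmooth penalty avoids this obstruction, also on finite data (Theorem~\ref{finite}).

\section{Preliminaries}

A real target $s$ is to be predicted either from $\x\in\Rset^d$ or from $\z=(\x^\top,\y^\top)^\top\in\Rset^D$, where $\y\in\Rset^q$, $D=d+q$ and $d,q\ge1$. In the approach of Granger (1969), $\x$ is the past of the series to be predicted, $\y$ is the past of a second series, and a drop in the prediction error is read as causal influence. We call a distribution \emph{admissible} if $\y$ is independent of $(\x,s)$, $s$ is bounded, and $\x$ and $\y$ have bounded densities with bounded support. For such distributions no influence should be found.

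Fix $r\ge1$. A loss is a continuous function $V(s,t)\ge0$ which is $O(1+|t|^r)$, uniformly for bounded $s$. It is \emph{strict} if $V(s,t)=\ell(s-t)$, where $\ell$ vanishes exactly at $0$ and $\ell(u)\ge c|u|^r$ for some $c>0$ and all large $|u|$. The quadratic loss is strict with $r=2$. The absolute, Huber and quantile losses are strict with $r=1$. The two risks are
$$
R[f]=E\{V(s,f(\x))\},\qquad R'[f']=E\{V(s,f'(\z))\}.
$$

Let $\cC_d$ be the space of continuous real functions on $\Rset^d$, with the topology of $L^r$ convergence on every cube. The words \emph{closed} and \emph{dense} refer to this topology. Locally uniform convergence implies convergence in $\cC_d$, and $R$ is continuous on $\cC_d$ by uniform integrability. We write $\cP_p$ for the polynomials of degree at most $p$, with $\cP_{-1}=\{0\}$. A function of $\x$ is also regarded as a function of $\z$, so that $\cC_d\subset\cC_D$.

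A machine is specified by a penalty $\Omega:\cC_d\to[0,\infty]$, whose hypothesis space $\cH=\{f:\Omega(f)<\infty\}$ is nonempty. For $\lambda>0$ it minimizes
$$
J[f]=R[f]+\lambda\Omega(f),\qquad \rho(\lambda)=\inf_f J[f].
$$
Primes denote the same objects for a machine on $\Rset^D$. Since $R$ is continuous, $\rho$ is unchanged if $\Omega$ is replaced by its lower semicontinuous envelope. We therefore always take penalties to be lower semicontinuous. Two cases are of main interest.

\begin{itemize}
\item In the \emph{unregularized} machine on a linear space, $\Omega$ is $0$ on the closure of the space and $\infty$ elsewhere.
\item In the \emph{regularized} machine of a continuous positive definite kernel $K$, one has $\Omega(f)=\min_{g\in\cN}\|f-g\|_K^2$. Here $\|\cdot\|_K$ is the norm of the reproducing kernel Hilbert space (RKHS), and $\cN$ is a finite dimensional space of unpenalized functions, usually $\{0\}$ or the constants. RKHS balls are compact under locally uniform convergence, so this penalty is already lower semicontinuous, for every $r$.
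\end{itemize}

We say that the pair $(\Omega,\Omega')$ is IIV if $\rho'(\lambda)=\rho(\lambda)$ for every admissible distribution and every $\lambda>0$. This definition makes sense when minimizers do not exist. We shall see that it agrees with the requirement that the predictors coincide.

\subsection{Arbitrary $\cH$}

For $f'\in\cC_D$ let $f'_\y=f'(\cdot,\y)\in\cC_d$ be the \emph{slice} obtained by freezing $\y$. Consider the conditions
\begin{align}
&\Omega(f'_\y)\le\Omega'(f') &&\text{for all } f'\in\cC_D,\ \y\in\Rset^q, \label{slice}\\
&\Omega'(f)\le\Omega(f) &&\text{for all } f\in\cC_d. \label{lift}
\end{align}
Together they imply $\Omega'=\Omega$ on $\cC_d$, because a function of $\x$ is its own slice.

\begin{theorem}\label{criterion}
For any loss, \eqref{slice} implies that $\rho'(\lambda)\ge\rho(\lambda)$ for all admissible distributions and all $\lambda$, and \eqref{lift} implies that $\rho'(\lambda)\le\rho(\lambda)$. For a strict loss each implication is an equivalence. In particular, for a strict loss the pair is IIV if and only if \eqref{slice} and \eqref{lift} hold.
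\end{theorem}

\begin{proof}
Assume \eqref{slice}. By independence, $R'[f']$ is the average of $R[f'_\y]$ over $\y$. Hence
\begin{equation}\label{average}
J'[f']=E_\y\{R[f'_\y]+\lambda\Omega'(f')\}\ge\rho(\lambda),
\end{equation}
since the quantity in braces is at least $J[f'_\y]$. If \eqref{lift} holds, then $J'[f]\le J[f]$ for $f\in\cC_d$, so $\rho'\le\rho$.

Now let the loss be strict. For each $\epsilon>0$ there is $c_\epsilon$ with $|u|^r\le\epsilon+c_\epsilon\ell(u)$ for all $u$. Thus a function is small in $L^r$ of a given cube whenever the integral of $\ell$ of that function is small enough.

Suppose that $\rho'\ge\rho$ always. Fix $f'\in\cH'$ and $\y_0$, and put $g=f'_{\y_0}$. Let $\x$ be uniform on $[-k,k]^d$, let $s=g(\x)$, and let $\y$ be uniform on a ball centered at $\y_0$. As the ball shrinks, $R'[f']\to0$, while $\rho(\lambda)$ does not change. Hence $\rho(\lambda)\le\lambda\Omega'(f')$, and for each $\lambda$ there is $f$ with
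$$
R[f]+\lambda\Omega(f)\le\lambda\Omega'(f')+\lambda^2 .
$$
Taking $\lambda$ small gives $f_k$ with $\Omega(f_k)\le\Omega'(f')+1/k$ and $\|f_k-g\|_{L^r([-k,k]^d)}\le1/k$. Then $f_k\to g$, and lower semicontinuity yields \eqref{slice}.

Suppose instead that $\rho'\le\rho$ always, and fix $f\in\cH$. Let $\z$ be uniform on $[-k,k]^D$ and let $s=f(\x)$. This distribution is admissible, and $\rho'(\lambda)\le J[f]=\lambda\Omega(f)$. As before we obtain $f'_k\to f$ in $\cC_D$ with $\Omega'(f'_k)\le\Omega(f)+1/k$, which yields \eqref{lift}.
\end{proof}

The first paragraph of the proof uses only independence. Penalties satisfying \eqref{slice} and \eqref{lift} are therefore invariant also for distributions that are unbounded or have no density.

Under these two conditions the predictors agree as well. Every minimizer of $J$ minimizes $J'$. If $f'$ minimizes $J'$, equality in \eqref{average} shows that almost every slice of $f'$ minimizes $J$. For the quadratic loss and convex $\Omega'$, the inequality $J'[(f+f')/2]\ge\rho(\lambda)$ gives
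$$
E\{(f(\x)-f'(\z))^2\}\le2\,(J[f]-\rho(\lambda))+2\,(J'[f']-\rho(\lambda)),
$$
so approximate minimizers agree too. Conversely, equal predictors have equal risks, which gives $\rho'=\rho$ in the unregularized case. For a regularized kernel machine with quadratic loss, minimizing $J[tf^*]$ over $t$ shows that the minimizer $f^*$ satisfies $\rho(\lambda)=E\{s^2\}-E\{sf^*\}$. Equal predictors again give $\rho'=\rho$.

From now on the loss is strict, except in Theorem~\ref{finite}.

\subsection{Finite dimensional hypothesis spaces}

Let $\cH$ and $\cH'$ be finite dimensional and unregularized, and let $\phi_1,\dots,\phi_h$ be a basis of $\cH$. Theorem~\ref{criterion} says that the pair is IIV exactly when $\cH\subset\cH'$ and each element of $\cH'$ has the form
$$
f'(\x,\y)=\sum_{i=1}^h\gamma_i(\y)\phi_i(\x).
$$
Ancona and Stramaglia (2006) showed that it suffices for each new feature to be a single product $\gamma(\y)\phi_i(\x)$. Up to linear combinations, their condition is thus also necessary, and it does not depend on the loss.

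\section{Rotation invariant hypothesis spaces}

We call $\Omega'$ rotation invariant if it is unchanged when $f'$ is composed with any orthogonal matrix, and we use the same term for spaces. This covers all kernels that depend only on $|\z|$, $|\z'|$ and $\z^\top\z'$. Alternating rotations with slices produces translations and contractions of the input, and this proves very restrictive.

For a continuous function $h$ of one variable put $\omega(h)=\Omega'(h(z_1))$. If $\Omega'$ is rotation invariant, $\omega(h)$ is also the penalty of $h(\bth^\top\z)$ for every unit vector $\bth$.

\begin{lemma}\label{lines}
Let $\Omega'$ be rotation invariant, and suppose that $\Omega'(f'_\y)\le C\,\Omega'(f')$ for all $f'$ and $\y$, where $C\ge1$. Then for $|a|\le1$, $b\in\Rset$, $\v\in\Rset^D$ and $|\bth|=1$,
\begin{align}
&\omega\big(t\mapsto h(at+b)\big)\le C\,\omega(h), \label{affine}\\
&\omega\big(t\mapsto f'(\v+t\bth)\big)\le C^{D+1}\,\Omega'(f'). \label{line}
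\end{align}
\end{lemma}

\begin{proof}
For $|a|<1$ the function $h(az_1+\sqrt{1-a^2}\,z_D)$ has penalty $\omega(h)$. Freezing $\y$ at a point with $z_D=b/\sqrt{1-a^2}$ gives \eqref{affine}. The case $|a|=1$ follows by lower semicontinuity.

Permutations are orthogonal, so freezing any $q$ coordinates multiplies the penalty by at most $C$. In at most $D$ such steps we can freeze all of $z_2,\dots,z_D$, since freezing a coordinate a second time has no effect. After rotating $\bth$ to the first axis, this proves \eqref{line} with constant $C^D$ when $\v\perp\bth$. A general $\v$ only adds a translation in $t$, covered by \eqref{affine}.
\end{proof}

We also use two standard facts. The functions $(\u^\top\z)^n$, $\u\in\Rset^D$, span the homogeneous polynomials of degree $n$. Consequently, a continuous function whose restriction to every line has degree at most $p$ belongs to $\cP_p$: its distributional derivative of order $p+1$ vanishes in every direction, and so do all its partial derivatives of that order.

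\begin{lemma}\label{rigid}
A closed, rotation invariant linear subspace $\cM\subset\cC_D$ which contains the slices of its elements is either $\cC_D$ or $\cP_p$ for some $p\ge-1$.
\end{lemma}

\begin{proof}
Let $\cM_1=\{h:h(z_1)\in\cM\}$, a linear space stable under locally uniform limits. Apply Lemma~\ref{lines} to the unregularized penalty of $\cM$. It shows that $\cM_1$ is stable under $h\mapsto h(at+b)$ for $|a|\le1$, and contains the restrictions to lines of all elements of $\cM$.

The next step is the argument of Leshno et al.\ (1993); see also Pinkus (1996). Suppose that some $h\in\cM_1$ is not in $\cP_{n-1}$. Convolutions of $h$ with smooth compactly supported functions lie in $\cM_1$, being limits of combinations of translates. One of them, $g$, has $g^{(n)}(b)\ne0$ for some $b$, for otherwise $h$ would be a limit of elements of $\cP_{n-1}$. As $\epsilon\to0$,
$$
\epsilon^{-n}\sum_{j=0}^n(-1)^{n-j}\binom nj g(j\epsilon t+b)\longrightarrow g^{(n)}(b)\,t^n
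$$
locally uniformly. Hence $t^n\in\cM_1$. It follows that $\cM_1$ either contains all polynomials or equals some $\cP_p$.

By rotation invariance, $\cM$ contains $(\u^\top\z)^n$ whenever $t^n\in\cM_1$. In the first case $\cM$ therefore contains all polynomials, and $\cM=\cC_D$. In the second it contains $\cP_p$, and the restrictions to lines show that it contains nothing else.
\end{proof}

\begin{theorem}\label{spaces}
Let $\cH$ and $\cH'$ be linear spaces, with $\cH'$ rotation invariant. The unregularized pair is IIV if and only if both spaces are dense, or both consist of all polynomials of degree at most $p$, for the same $p\ge-1$.
\end{theorem}

\begin{proof}
Let $\cM$ and $\cM'$ be the closures. By Theorem~\ref{criterion}, the pair is IIV exactly when $\cM\subset\cM'$ and all slices of elements of $\cM'$ lie in $\cM$. The listed pairs satisfy this. Conversely, these conditions say that $\cM$ is the set of slices of $\cM'$ and that $\cM'$ satisfies the hypotheses of Lemma~\ref{rigid}. So $(\cM,\cM')$ is $(\cC_d,\cC_D)$ or $(\cP_p,\cP_p)$. A dense subspace of $\cP_p$ is all of $\cP_p$.
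\end{proof}

In conclusion, every nonzero rotation invariant kernel that is IIV has the same closed hypothesis space as an inhomogeneous polynomial kernel or as the Gaussian kernel. For instance, the normalized kernel
$$
(1+\z^\top\z')^p\,(1+|\z|^2)^{-p/2}(1+|\z'|^2)^{-p/2},\qquad p\ge1,
$$
is not IIV, since its space is finite dimensional and not polynomial. We now examine two families in detail.

\subsection{Case $K(\z,\z')=\sum_n a_n(\z^\top\z')^n$}

Let $a_n\ge0$, let the series converge everywhere, and use the same formula on $\Rset^d$ and $\Rset^D$. Put $I=\{n:a_n>0\}$, assumed nonempty. \emph{The unregularized pair is IIV if and only if $I=\{0,1,\dots,p\}$ for some $p$, or}
\begin{equation}\label{muntz}
\sum_{n\in I,\ n>0\ \mathrm{even}}\frac1n=\infty\qquad\text{and}\qquad\sum_{n\in I,\ n\ \mathrm{odd}}\frac1n=\infty .
\end{equation}

The closed hypothesis space is the closed span of the homogeneous polynomials with degree in $I$. It equals $\cP_p$ exactly when $I=\{0,\dots,p\}$, so it remains to check that density is equivalent to \eqref{muntz}. We use the M\"untz theorem: powers $t^n$ with distinct integer exponents $n\ge0$ span a dense subspace of $L^r[0,1]$, $1\le r<\infty$, if and only if the reciprocals of the nonzero exponents have infinite sum (Borwein and Erd\'elyi, 1995). For its use in the study of universal kernels see Wang and Zhang (2013).

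If \eqref{muntz} holds, each $t^m$ is approximated in $L^r$ of any symmetric interval by combinations of powers with exponents in $I$ of the same parity as $m$. Substituting $t=\bth^\top\z$ shows that all polynomials lie in the closure, in any dimension.

If the even sum is finite, the M\"untz theorem in $L^1$ provides a nonzero bounded function $\psi$, supported in $[0,1]$, with $\int\psi(t)t^{n+D-1}dt=0$ for all even $n\in I$. Then $\psi(|\z|)$ is orthogonal to every homogeneous polynomial with degree in $I$, by polar coordinates for even degrees and by symmetry for odd ones. So $\cH'$ is not dense. If the odd sum is finite, choose $\psi$ for the odd exponents and use $\psi(|\z|)z_1/|\z|$.

\subsection{Translation invariant kernels}

The RKHS of a radial kernel $K(|\z-\z'|)$ consists of bounded functions. By Theorem~\ref{spaces}, a nonconstant radial kernel is thus IIV if and only if its spaces are dense.

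This is not automatic. The kernel
$$
K(\z,\z')=\frac{\sin|\z-\z'|}{|\z-\z'|},\qquad \z,\z'\in\Rset^3,
$$
is positive definite, as the Fourier transform of the uniform measure on the unit sphere. Every function in its closed hypothesis space solves $\Delta f'+f'=0$ in the sense of distributions. This space is neither dense nor polynomial, so the kernel is not IIV. Adding an intercept does not help, since then $\Delta(\Delta+1)f'=0$.

The argument of Ancona and Stramaglia (2006) for translation invariant kernels divides by the square root of the Fourier transform of $K$, and so presupposes that this transform is positive. The example shows that the conclusion does not extend to all stationary kernels, although it is sometimes quoted in that form (Murphy and Benavoli, 2026).

\section{Regularized hypothesis spaces}

\subsection{Smooth penalties}

Conditions \eqref{slice} and \eqref{lift} say that each map $f'\mapsto f'_\y$ is a projection which does not increase the penalty. In a smooth Banach space there is at most one contractive projection onto a given subspace (Cohen and Sullivan, 1970). The same reasoning gives the following result, in which no symmetry is assumed.

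\begin{theorem}\label{smooth}
Let $\cH'$ be a linear space, and let $\Omega'$ be convex and differentiable along every line in $\cH'$. If the pair is IIV, then every difference of slices $g=f'_\y-f'_{\y'}$, $f'\in\cH'$, is unpenalized: $\Omega(f+tg)=\Omega(f)$ for all $f\in\cH$ and $t\in\Rset$.
\end{theorem}

\begin{proof}
By Theorem~\ref{criterion}, $\cH=\cH'\cap\cC_d$ is a linear space containing all slices, and $\Omega'=\Omega$ on it. For $f\in\cH$, the slice of $f+t(f'-f'_\y)$ at $\y$ is $f$. By \eqref{slice}, the function $t\mapsto\Omega'(f+t(f'-f'_\y))$ is therefore smallest at $t=0$. So the derivative of $\Omega'$ at $f$ vanishes in the direction $f'-f'_\y$, and likewise in the direction $f'-f'_{\y'}$. This derivative is sublinear in the direction by convexity, and odd by differentiability, hence linear. It thus vanishes in the direction $g$. This holds at every $f\in\cH$, so $\Omega$ is constant on each line $f+tg$.
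\end{proof}

For regularized kernel machines the conclusion is that $f'_\y-f'_{\y'}\in\cN$. If nothing is left unpenalized, an IIV machine must ignore $\y$ altogether. If only the intercept is free, all its predictors must be additive, $f'(\x,\y)=f(\x)+h(\y)$. Conversely, any kernel $K(\x,\x')+L(\y,\y')$ with free intercept, paired with $K$ with free intercept, satisfies \eqref{slice} and \eqref{lift}.

In particular, once regularized, neither the Gaussian kernel nor the inhomogeneous polynomial kernel of degree $p\ge2$ is IIV, with or without intercept. The Gaussian kernel satisfies \eqref{slice}, because restriction does not increase an RKHS norm. Independent variables can then only raise the regularized risk. The polynomial kernel violates \eqref{slice}, since the slices of $x_1y_1$ have unbounded penalty. Independent variables can then lower the regularized risk, and so mimic causal influence.

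\subsection{Rotation invariant kernels}

One may hope to repair this by changing $\lambda$, or the kernel, when variables are added. Say that the pair is \emph{IIV up to retuning} if there are constants $\alpha,\beta>0$ such that
$$
\rho(\alpha\lambda)\le\rho'(\lambda)\le\rho(\beta\lambda)
$$
for all admissible distributions and all $\lambda$. Call $\Omega'$ \emph{quadratic} if $\cH'$ is a linear space and $\Omega'(f')=\langle f',f'\rangle$ there, for a positive semidefinite symmetric bilinear form. Every regularized kernel machine is of this type.

\begin{theorem}\label{quadratic}
Let $\Omega'$ be quadratic, rotation invariant and not identically zero on $\cC_D$. Let $\Omega$ be any penalty.
\begin{enumerate}
\item[(i)] If the pair is IIV up to retuning, then $\cH'=\cP_p$ for some $p$, and $\Omega'$ vanishes on all polynomials of degree less than $p$.
\item[(ii)] Apart from the case $\cH=\cH'=\{0\}$, the pair is IIV if and only if there are $p\ge0$ and $c\ge0$ such that both hypothesis spaces are $\cP_p$ and both penalties equal $c\|F\|_K^2$. Here $F$ is the homogeneous part of degree $p$ of the predictor and $K(\z,\z')=(\z^\top\z')^p$.
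\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Theorem~\ref{criterion} to $\alpha\Omega$ and to $\beta\Omega$. This gives
$$
\Omega'(f'_\y)\le\beta\,\Omega(f'_\y)\le(\beta/\alpha)\,\Omega'(f'),
$$
so Lemma~\ref{lines} applies with $C=\max(1,\beta/\alpha)$. The set $\{\Omega'=0\}$ is a linear space satisfying the hypotheses of Lemma~\ref{rigid}, and it is not $\cC_D$. Hence it is $\cP_m$ for some $m\ge-1$.

Take $h$ with $\omega(h)<\infty$ and $b\in\Rset$, and put $g(t)=h(t+b)-h(t)$. We claim that $\omega(g)=0$. The idea is that copies of $g$ along $n$ different directions are orthogonal on average, so their sum has penalty of order $n$, whereas along a line they can add up coherently, at a cost of order $n^2$.

Let $\bth_1,\dots,\bth_n$ be pairwise linearly independent unit vectors. For $\v\in\Rset^D$ put
$$
h_i^\v(\z)=h(\bth_i^\top(\z+\v)),\qquad g_i^\v(\z)=g(\bth_i^\top(\z+\v)).
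$$
By \eqref{affine} and the triangle inequality,
$$
\Omega'(h_i^\v)\le C\omega(h),\qquad \Omega'(g_i^\v)\le4C\omega(h).
$$
For $i\ne j$ the function $B_{ij}(\v)=\langle g_i^\v,h_j^\v\rangle$ is therefore bounded by $2C\omega(h)$ in absolute value. Choose $\w_{ij}$ with $\bth_i^\top\w_{ij}=0$ and $\bth_j^\top\w_{ij}=b$. Translation by $\w_{ij}$ leaves $g_i^\v$ unchanged and adds $g_j^\v$ to $h_j^\v$, so
$$
\langle g_i^\v,g_j^\v\rangle=B_{ij}(\v+\w_{ij})-B_{ij}(\v).
$$
Now average over $\v=\sum_{i\ne j}k_{ij}\w_{ij}$, with each $k_{ij}$ ranging over $\{0,\dots,T-1\}$. The sum over $k_{ij}$ telescopes, so the average of $\langle g_i^\v,g_j^\v\rangle$ is at most $4C\omega(h)/T$. Taking $T$ large, we find a $\v$ such that
$$
\Omega'\Big(\sum_{i=1}^n g_i^\v\Big)\le4C\omega(h)\,n+1 .
$$
Let $\mathbf{e}$ be the first coordinate vector. Restricting the sum to the line $\z=-\v+t\mathbf{e}$ and using \eqref{line}, we get
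$$
\omega\Big(t\mapsto\sum_{i=1}^n g(t\,\bth_i^\top\mathbf{e})\Big)\le C^{D+1}\big(4C\omega(h)\,n+1\big).
$$
The right side does not depend on the directions. Since $D\ge2$, we may let all $\bth_i$ tend to $\mathbf{e}$ while keeping them pairwise independent. The function on the left then tends to $ng$ locally uniformly, and lower semicontinuity gives
$$
n^2\,\omega(g)\le C^{D+1}\big(4C\omega(h)\,n+1\big).
$$
Letting $n\to\infty$ proves the claim.

Thus $h(t+b)-h(t)$ lies in $\cP_m$ for every $b$. The distribution $h^{(m+1)}$ is then translation invariant, hence constant, and $h\in\cP_{m+1}$. By \eqref{line} this applies to the restriction of any $f'\in\cH'$ to any line. Therefore $\cP_m\subset\cH'\subset\cP_{m+1}$. Being finite dimensional, $\cH'$ is closed, and Lemma~\ref{rigid} shows that it is $\cP_m$ or $\cP_{m+1}$. This proves (i).

(ii) Suppose that the pair is IIV. Then (i) holds with $C=1$, and we may assume $p\ge0$. Put $c=\Omega'(z_1^p)$, and for $\u\in\Rset^D$ let $f'=(\u^\top\z)^p-u_1^pz_1^p$. This function vanishes on the first axis. By \eqref{line}, $\Omega'(z_1^p+tf')\ge\Omega'(z_1^p)$ for all $t$, so $\langle z_1^p,f'\rangle=0$. That is, $\langle z_1^p,(\u^\top\z)^p\rangle=c\,u_1^p$. By rotation invariance and homogeneity,
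$$
\big\langle(\u^\top\z)^p,(\v^\top\z)^p\big\rangle=c\,(\u^\top\v)^p\qquad\text{for all }\u,\v .
$$
The functions $(\u^\top\z)^p=K(\u,\z)$ span the homogeneous polynomials of degree $p$, so the form is $c$ times the RKHS inner product on them. Lower degrees are unpenalized by (i), and $\Omega$ is the restriction of $\Omega'$ to $\cC_d$.

Conversely, in the RKHS of $K$ the monomials are orthogonal, and their norms do not depend on the number of variables. This gives \eqref{lift}. The part of degree $p$ of any slice of $f'$ is $F(\x,0)$, obtained by deleting some monomials from $F$. This gives \eqref{slice}.
\end{proof}

In conclusion, no rotation invariant regularized kernel machine with a nonpolynomial hypothesis space is IIV, even up to retuning. The homogeneous polynomial kernel was the counterexample of Ancona and Stramaglia (2006). With its lower degrees left free, it is the only rotation invariant kernel for which regularization preserves the property. For $p=1$ it gives ridge regression with an intercept.

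The quadratic form of the penalty is essential here. Taking the Lipschitz constant as the penalty gives a rotation invariant machine with a dense hypothesis space, and it satisfies \eqref{slice} and \eqref{lift}.

\subsection{Sums of Gaussian kernels}

Theorem~\ref{smooth} indicates that a flexible IIV machine needs a nonsmooth penalty. We use one of the kind familiar from multiple kernel learning (see Bach, 2009). For $A\subset\{1,\dots,D\}$ let $K_A$ be the Gaussian kernel on the coordinates in $A$, with a common width and with $K_\emptyset=1$. Write $\|\cdot\|_A$ for its RKHS norm. Put $w_k=(k+1)^2$ and
$$
\Omega'(f')=\min\Big\{\sum_A w_{|A|}\|f_A\|_A\ :\ f'=\sum_A f_A\Big\}.
$$
Define $\Omega$ by the same formula on $\Rset^d$. The machine treats all coordinates alike, so it is not told which ones form $\y$.

These penalties are convex with compact sublevel sets. Their hypothesis spaces contain a Gaussian RKHS, and so are dense. Condition \eqref{lift} is immediate. A slice of $f_A$ lies in the space indexed by $A_\x=A\cap\{1,\dots,d\}$, with no larger norm and no larger weight, which gives \eqref{slice}. Hence the pair is IIV for every loss.

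On a finite sample, independent variables show chance correlations with the target. We now show that the invariance nevertheless remains exact. Let $(\x_t,s_t)$, $t=1,\dots,n$, be arbitrary fixed data. This includes, by conditioning, any random series independent of the $\y_t$. Let the $\y_t$ be identically distributed. For $k\ge1$ let $\varphi_k$ bound, almost surely and for all $t$, the total variation distance between the law of $\y_{t+k}$ given $\y_1,\dots,\y_t$ and its unconditional law. Put $\varphi_0=1$ and $\Gamma=\sum_{k\ge0}\varphi_k$. Thus $\Gamma=1$ for independent draws, and $\Gamma<\infty$ for stationary uniformly ergodic Markov chains. Let $J_n$ and $J'_n$ be the two objectives with the risk replaced by the sample mean of the loss.

\begin{theorem}\label{finite}
Let $V$ be convex and $M$-Lipschitz in its second argument, or let $V$ be the quadratic loss and $M=2(n^{-1}\sum_ts_t^2)^{1/2}$. If $0<\delta<1$ and
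\begin{equation}\label{threshold}
\lambda\ge2\,\Gamma M\sqrt{\frac{\log(4D/\delta)}{n}},
\end{equation}
then, with probability at least $1-\delta$, $J_n$ and $J'_n$ have exactly the same minimizers.
\end{theorem}

\begin{proof}
We build a dual certificate, as is done for the lasso (Wainwright, 2009). Let $\hat f$ minimize $J_n$; it exists by compactness. By the optimality condition there are numbers $\xi_t$, with $-\xi_t$ a subgradient of $V(s_t,\cdot)$ at $\hat f(\x_t)$, such that
\begin{equation}\label{dual}
\frac1n\sum_t\xi_tf(\x_t)\le\lambda\Omega(f)\quad\text{for all }f,\text{ with equality at }\hat f .
\end{equation}
They do not depend on the $\y_t$, and $\sum_t\xi_t^2\le nM^2$. For the quadratic loss this bound follows from $J_n[\hat f]\le J_n[0]$. Put
$$
T_A=\frac1n\sum_t\xi_tK_A(\z_t,\cdot).
$$
By \eqref{dual}, $\|T_A\|_A\le\lambda w_{|A|}$ whenever $A\subset\{1,\dots,d\}$.

Now let $A$ contain a coordinate of $\y$, and let $k=|A|$. Then $K_A(\z_t,\cdot)=K_{A_\x}(\x_t,\cdot)\otimes\psi_t$, where $\psi_t$ is a unit vector depending only on $\y_t$. The $\psi_t$ have a common mean $\mu$, of norm at most $1$. Hence
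$$
\|E\{T_A\}\|_A=\|T_{A_\x}\otimes\mu\|_A\le\lambda w_{k-1}.
$$
For $j\le t$ we have $\|E\{\psi_t\,|\,\y_1,\dots,\y_j\}-\mu\|\le2\varphi_{t-j}$. The $j$th increment of the martingale $E\{T_A\,|\,\y_1,\dots,\y_j\}$ therefore has norm at most
$$
b_j=\frac2n\sum_{t\ge j}|\xi_t|\,(\varphi_{t-j}+\varphi_{t-j+1}).
$$
Young's convolution inequality gives $\sum_jb_j^2\le16\,\Gamma^2M^2/n$.

A Hilbert space valued martingale, started at $0$ and with increments bounded by $b_j$, reaches norm $\epsilon$ with probability at most $2\exp(-\epsilon^2/(2\sum_jb_j^2))$ (Pinelis, 1994, Theorem 3.5). Take $\epsilon=\lambda(w_k-w_{k-1})=\lambda(2k+1)$. Using $(2k+1)^2\ge9k$ and \eqref{threshold}, we get
$$
\Pr\{\|T_A\|_A\ge\lambda w_k\}\le2\exp\Big(-\frac{9kn\lambda^2}{32\,\Gamma^2M^2}\Big)\le2\Big(\frac{\delta}{4D}\Big)^k .
$$
There are at most $D^k$ sets of size $k$, and $2\sum_{k\ge1}(\delta/4)^k\le\delta$. So with probability at least $1-\delta$ we have $\|T_A\|_A<\lambda w_{|A|}$ for every $A$ containing a coordinate of $\y$.

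On this event, take any $f'\in\cH'$ and an optimal decomposition $f'=\sum_Af_A$. The subgradient inequality and the equality in \eqref{dual} give
$$
J'_n[f']\ge J_n[\hat f]-\frac1n\sum_t\xi_tf'(\z_t)+\lambda\Omega'(f')
\ge J_n[\hat f]+\sum_A\big(\lambda w_{|A|}-\|T_A\|_A\big)\|f_A\|_A .
$$
All terms of the last sum are nonnegative, and the sum is positive if $f'$ depends on $\y$. Since $J'_n=J_n$ on $\cC_d$, the two sets of minimizers coincide.
\end{proof}

For this machine the order $\sqrt{(\log D)/n}$ in \eqref{threshold} cannot be improved. Take the quadratic loss, $d=1$, $n$ even, $\x_t=0$ and $s_t=(-1)^t$, so that $\hat f=0$. Let all coordinates $y_{tj}$ be independent random signs. The one dimensional Gaussian RKHS contains a function $h$ of norm one with $h(\pm1)=\pm\kappa$, where $\kappa>0$ depends only on the width. Perturbing $0$ by a small multiple of $h(y_j)$ lowers $J'_n$ as soon as
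$$
2\kappa\,\Big|\frac1n\sum_ts_ty_{tj}\Big|>4\lambda .
$$
By the standard lower bound for binomial tails, the largest of these $q$ independent averages exceeds a fixed multiple of $\sqrt{(\log q)/n}$, with probability tending to one as $q\to\infty$ with $\log q\le n$.

\section{Discussion}

We have asked which learning machines are unaffected by independent input variables. The answer is that freezing the new variables must not increase the penalty, and that a predictor which ignores them must cost no more than before. Among rotation invariant machines, this leaves only polynomial and dense spaces without regularization. With a nonzero quadratic penalty it leaves only the homogeneous polynomial kernel with free lower degrees. The invariance of the Gaussian kernel is thus lost under ordinary regularization, and it is recovered by a sum of Gaussian norms. For the latter, the finite sample guarantee requires no model for the target and no condition on the original inputs.

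Some limits should be kept in mind. The negative results say that invariance fails for some admissible distribution and some $\lambda$; they do not measure the failure on a given data set. The sum of norms has $2^D$ terms, and we have not addressed its computation. Finally, IIV concerns variables independent of input and target together. Absence of Granger causality requires only that $\y$ carry no information on $s$ once $\x$ is known, and the corresponding invariance is a stronger demand. It would be interesting to know how much of the finite sample result survives under that weaker hypothesis.

\bigskip
\noindent {\bf References}

\noindent {\bf Ancona, N., and Stramaglia, S.} (2006). An invariance property of predictors in kernel-induced hypothesis spaces. Neural Computation, 18, 749-759.

\noindent {\bf Bach, F.} (2009). High-dimensional non-linear variable selection through hierarchical kernel learning. arXiv:0909.0844.

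\noindent {\bf Borwein, P., and Erd\'elyi, T.} (1995). {\it Polynomials and Polynomial Inequalities}. Springer.

\noindent {\bf Cohen, H.B., and Sullivan, F.E.} (1970). Projecting onto cycles in smooth, reflexive Banach spaces. Pacific Journal of Mathematics, 34, 355-364.

\noindent {\bf Granger, C.W.J.} (1969). Investigating causal relations by econometric models and cross-spectral methods. Econometrica, 37, 424-438.

\noindent {\bf Jordan, M.I., Liu, K., and Ruan, F.} (2021). On the self-penalization phenomenon in feature selection. arXiv:2110.05852.

\noindent {\bf Leshno, M., Lin, V.Ya., Pinkus, A., and Schocken, S.} (1993). Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. Neural Networks, 6, 861-867.

\noindent {\bf Marinazzo, D., Pellicoro, M., and Stramaglia, S.} (2008). Kernel method for nonlinear Granger causality. Physical Review Letters, 100, 144103.

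\noindent {\bf Murphy, F., and Benavoli, A.} (2026). Constraint- and score-based nonlinear Granger causality discovery with kernels. arXiv:2601.09579.

\noindent {\bf Pinelis, I.} (1994). Optimum bounds for the distributions of martingales in Banach spaces. Annals of Probability, 22, 1679-1706.

\noindent {\bf Pinkus, A.} (1996). TDI-subspaces of $C(\Rset^d)$ and some density problems from neural networks. Journal of Approximation Theory, 85, 269-287.

\noindent {\bf Ruan, F., Liu, K., and Jordan, M.I.} (2025). A compositional kernel model for feature learning. arXiv:2509.14158.

\noindent {\bf Shawe-Taylor, J., and Cristianini, N.} (2004). {\it Kernel Methods for Pattern Analysis}. Cambridge University Press.

\noindent {\bf Tian, Y., Waterbury, A., and D\"uker, M.-C.} (2026). RKHS-based inference for nonlinear Granger causality via conditional centering. arXiv:2609.22007.

\noindent {\bf Vapnik, V.} (1998). {\it Statistical Learning Theory}. John Wiley \& Sons.

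\noindent {\bf Wainwright, M.J.} (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). IEEE Transactions on Information Theory, 55, 2183-2202.

\noindent {\bf Wang, B., and Zhang, H.} (2013). Universalities of reproducing kernels revisited. arXiv:1310.5543.

\end{document}
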